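\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\KK{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\N{\mathcal{N}}
\def\pp{\mathfrak{p}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}

\title{Ascending Gorenstein biliaison for ideals defined by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong form of Gaeta's theorem builds every Cohen-Macaulay ideal of height two from a linear ideal by ascending biliaisons. We prove that, in any height, a radical Cohen-Macaulay ideal generated by quadrics over an algebraically closed field is obtained from a linear ideal by a single ascending G-biliaison. It suffices that the quadrics define the scheme near one smooth point. We also show that the ascending statement fails for cubics, even for squarefree monomial ideals.
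\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK$ be an infinite field and let $S$ be a standard graded polynomial ring over $\KK$. By the strong form of a theorem of Gaeta, each Cohen-Macaulay ideal of height two in $S$ can be reached from an ideal of linear forms by ascending biliaisons. In higher height this suggests two questions. The first asks whether every Cohen-Macaulay ideal is G-linked in finitely many steps to a complete intersection~\cite{KMMNP}. Somasundaram~\cite{So} recently answered it positively for quotients of dimension at most two and for monomial ideals. The second, due to Hartshorne~\cite{Ha02}, asks which ideals can be reached by \emph{ascending} G-biliaisons. This is the property needed for induction on the degree. It is a real restriction, as it fails for $56$ or more general points in $\PP^3$~\cite{HSS}.

Explicit chains of G-biliaisons are known for standard determinantal ideals~\cite{Ha07}, several ladder ideals~\cite{GMN}, weakly vertex decomposable complexes~\cite{NR}, and toric ideals of bipartite graphs, the last by work of Constantinescu and Gorla~\cite{CG}, see also~\cite{CDRV}. Klein and Rajchgot~\cite{KR} explained many of these constructions by geometric vertex decomposition. In each case the main task is to produce a Cohen-Macaulay ideal of height one less on which the biliaison takes place, and this is done using the combinatorics of the family.

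In this paper we obtain such an ideal with no combinatorial input. We prove that a generically Gorenstein, Cohen-Macaulay ideal of height $c$, which is not linear and contains $c$ quadrics meeting transversally at one point of its scheme, is obtained from a linear ideal by one ascending G-biliaison (Theorem~\ref{thm:main}). Hence it is G-linked to a linear ideal in two steps. Over an algebraically closed field this applies to all reduced Cohen-Macaulay algebras defined by quadrics, in every dimension and codimension. It covers Cohen-Macaulay Koszul domains, Schubert varieties of all types, and Cohen-Macaulay edge ideals. It also covers the toric ideals of all matroids, and those of graphs, bipartite or not, whose edge ring is Cohen-Macaulay and whose lattice of relations is generated by $4$-cycles. As in~\cite{CG}, the same step links suitable initial ideals.

We then prove that degree two is the exact limit: the Stanley-Reisner ideal of the six-vertex projective plane, which is generated by cubics, is not an ascending G-biliaison of any ideal (Theorem~\ref{thm:rp2}). We do not characterize all the ideals with the ascending property, and we do not decide whether every Cohen-Macaulay toric ideal of a graph has it.

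Our biliaison takes place on the cone over an inner projection. The isomorphism which defines it is the one used in~\cite{KR}, and is closely related to unprojection~\cite{PR}. Han and Kwak~\cite{HK} proved that projection from a smooth point preserves the depth of a reduced scheme whose ideal is generated by quadrics. This is the closest earlier result to our key step, Theorem~\ref{thm:cm}. Our proof is different. It allows singular centers and puts no condition on the degrees of the generators.

\section{Notation and preliminaries}

Throughout, $S=\KK[x_0,\ldots,x_n]$, ideals are homogeneous and proper, and points are $\KK$-rational. An ideal is \emph{linear} if it is generated by linear forms. An ideal $J$ is \emph{generically Gorenstein} if $S/J$ is Gorenstein at its minimal primes. Radical ideals have this property.

\begin{definition}
Let $I,I'\subset S$ be unmixed ideals of height $c$. We say that $I$ is obtained from $I'$ by an \emph{elementary G-biliaison of degree $h$} on $J$ if $J\subset I\cap I'$ is Cohen-Macaulay, generically Gorenstein and of height $c-1$, and
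\[I/J\cong (I'/J)(-h).\]
The G-biliaison is \emph{ascending} if $h>0$. We say that $I$ has the \emph{Gaeta property} if it is obtained from a linear ideal by a finite, possibly empty, sequence of ascending elementary G-biliaisons.
\end{definition}

\begin{theorem}[\cite{KMMNP}, \cite{Ha07}]\label{thm:twolinks}
Two ideals related by an elementary G-biliaison are G-linked in two steps.
\end{theorem}

Let $R$ be a Cohen-Macaulay standard graded $\KK$-algebra. An \emph{Artinian reduction} of $R$ is its quotient by a maximal regular sequence of linear forms. The degrees of the socle of an Artinian reduction do not depend on the sequence. The largest is $\reg R$, and we denote the smallest by $s(R)$. Notice that $s(S/I)=0$ if and only if $I$ is linear. The Hilbert series of an Artinian reduction is the $h$-polynomial $h_R(z)$, whose coefficients are therefore nonnegative.

Next we fix the notation for projecting from a point. Let $I\subset S$ be Cohen-Macaulay of height $c$, let $R=S/I$, and let $d=\dim R=n+1-c$. Let $p$ be a point of the scheme $X\subset\PP^n$ defined by $I$. Choose coordinates such that $p=(1:0:\cdots:0)$, and write
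\[x=x_0,\qquad S'=\KK[x_1,\ldots,x_n],\qquad N=I\cap S',\qquad A=S'/N\subseteq R.\]
The ideal $NS$ defines the cone with vertex $p$ over $X$.

The \emph{leading coefficient} of a form $x^kg_k+\cdots+xg_1+g_0$, with $g_i\in S'$ and $g_k\neq0$, is $g_k$. Let $C\subset S'$ be the ideal generated by the leading coefficients of the forms in $I$. After setting $x=1$, the leading coefficient becomes the homogeneous part of lowest degree. Hence $S'/C$ is the associated graded ring of $\mathcal{O}_{X,p}$, that is, $C$ defines the tangent cone of $X$ at $p$. Since $X$ is equidimensional,
\begin{equation}\label{eq:C}
\dim S'/C=d-1,\qquad \height C=c,\qquad N\subseteq C.
\end{equation}

\begin{definition}
We say that $I$ is \emph{linear at $p$} if there are forms
\[f_i=xq_i+r_i\in I,\qquad q_i,r_i\in S',\quad i=1,\ldots,m,\]
such that $C=(q_1,\ldots,q_m)$.
\end{definition}

In the language of~\cite{KMY} and~\cite{KR}, this says that $I$ has a geometric vertex decomposition with respect to $x$.

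\section{G-biliaison of ideals defined by quadrics}

We keep the notation of the previous section. We first give a numerical condition which forces $N$ to be Cohen-Macaulay, and then show that quadrics always satisfy it. The argument rests on the following splitting.

\begin{lemma}\label{lem:split}
Assume that $I$ is linear at $p$ and that $C$ is Cohen-Macaulay. Then:
\begin{enumerate}
\item $I=NS+(f_1,\ldots,f_m)$.
\item There is a sequence $t=t_1,\ldots,t_{d-1}$ of linear forms of $S'$ which is regular on $R$, on $S'/C$ and on $A$, and such that $A/tA\to R/tR$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p\in X$, we have $R/(x_1,\ldots,x_n)R=\KK[x]$. So $(x_1,\ldots,x_n)R$ has grade $d-1$. By this and~\eqref{eq:C}, a sequence $t$ of $d-1$ general linear forms of $S'$ is regular on both $R$ and $S'/C$. In particular, $S'/C$ is a free module over $P=\KK[t]$. Lift a homogeneous basis to $S'$, and let $B\subseteq S'$ be the $P$-module that it generates. Then $S'=B\oplus C$ as graded $P$-modules.

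Let $g\in S'$ and $k\geq1$. Writing $g=b+\sum a_iq_i$ with $b\in B$ and $a_i\in S'$, we get
\[x^kg\equiv x^kb-x^{k-1}\sum a_ir_i \pmod{(f_1,\ldots,f_m)}.\]
By induction on the degree in $x$, every form of $S$ is congruent modulo $(f_1,\ldots,f_m)$ to a form
\begin{equation}\label{eq:normal}
a+\sum_{k\geq1}x^kb_k,\qquad a\in S',\quad b_k\in B.
\end{equation}
Suppose that~\eqref{eq:normal} belongs to $I$. If some $b_k$ were nonzero, the leading coefficient would be a nonzero element of $B\cap C=0$. Hence all the $b_k$ vanish and $a\in N$. This proves (1), and it also gives a decomposition of $P$-modules
\[R\cong A\oplus\bigoplus_{k\geq1}x^kB.\]
Thus the inclusion $A\subseteq R$ splits over $P$, and (2) follows.
\end{proof}

\begin{theorem}\label{thm:cm}
Let $I$ be a Cohen-Macaulay ideal of height $c$ which is linear at $p$. Assume that $C$ is Cohen-Macaulay and that
\begin{equation}\label{eq:ineq}
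\reg(S'/C)<s(S/I).
\end{equation}
Then $N$ is Cohen-Macaulay of height $c-1$.
\end{theorem}

\begin{proof}
Let $t$ be as in Lemma~\ref{lem:split}, and let $\overline A=A/tA\subseteq\overline R=R/tR$. The ring $\overline R$ is Cohen-Macaulay of dimension one. The ideal $\pp=(x_1,\ldots,x_n)\overline R$ is a minimal prime, with $\overline R/\pp=\KK[x]$. We claim that $\overline A$ has positive depth. Otherwise there is a nonzero $a\in\overline A$, homogeneous of some degree $e$, such that $\pp a=0$.

We first bound $e$ from below. Let $\ell\in\overline R$ be a linear nonzerodivisor. Then $\ell\notin\pp$, so $\pp+(\ell)$ is the homogeneous maximal ideal. Write $a=\ell^ka'$ with $a'\in\overline R$ homogeneous and $a'\notin\ell\overline R$. Since $\pp a'=0$, the class of $a'$ is a nonzero element of the socle of $\overline R/\ell\overline R$. Therefore $e\geq s(S/I)$.

By~\eqref{eq:ineq}, the ideal $C+(t)$ then contains all the forms of $S'$ of degree $e$. Let $(\mathcal O,\mathfrak n)$ be the local ring at $p$ of the scheme defined by $I+(t)$. Its associated graded ring is a quotient of $S'/(C+(t))$. So $\mathfrak n^e=\mathfrak n^{e+1}$, and $\mathfrak n^e=0$ by Nakayama's Lemma. As $a$ is the class of a form of degree $e$ in $S'$, we have $a/x^e\in\mathfrak n^e=0$. Hence $a$ is annihilated by a homogeneous element $g\notin\pp$. The ring $\overline R/(\pp+(g))$ has finite length and $\depth\overline R=1$, so $a=0$. This contradiction proves the claim.

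It follows that $\depth A\geq d$. On the other hand $\dim A\leq d$, because $A$ is a graded subalgebra of $R$. So $A$ is Cohen-Macaulay of dimension $d$, and $\height N=n-d=c-1$.
\end{proof}

Once $N$ is known to be Cohen-Macaulay, the G-biliaison is produced as in~\cite{KR}. We include the argument.

\begin{theorem}\label{thm:biliaison}
Under the assumptions of Theorem~\ref{thm:cm},
\[I/NS\cong(CS/NS)(-1).\]
If in addition $I$ is generically Gorenstein, then $I$ is obtained from $CS$ by an elementary G-biliaison of degree $1$ on $NS$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cm} and~\eqref{eq:C}, the ideal $CA$ has grade one. Let $q=\sum a_iq_i$ be a form of $C$ which is a nonzerodivisor on $A$, where the $a_i\in S'$ are forms of the appropriate degrees. Let $f=\sum a_if_i=xq+r$, with $r\in S'$. Both $q$ and $f$ are nonzerodivisors on $S/NS=A[x]$, the second because its leading coefficient is $q$. For every $i$ we have
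\[fq_i-qf_i=rq_i-qr_i\in I\cap S'=N.\]
Hence multiplication by $f/q$ in the total ring of fractions of $A[x]$ is an injective map of degree one which sends $q_i$ to $f_i$. By Lemma~\ref{lem:split}(1), it maps $CS/NS$ onto $I/NS$.

Since $x=-r/q$ in $R_q$, we have $A_q=R_q$. No minimal prime of $A$ contains $q$. So each localization of $A$ at a minimal prime is a localization of $R$ at a minimal prime. If $I$ is generically Gorenstein, the same then holds for $N$, and hence for $NS$.
\end{proof}

\begin{remark}\label{rem:initial}
The same step links the initial ideals. More precisely, in suitable coordinates there is a term order $\tau$ such that $\ini_\tau(C)$ and $\ini_\tau(N)$ are Cohen-Macaulay and
\[\ini_\tau(I)=x\,\ini_\tau(C)S+\ini_\tau(N)S.\]
So $\ini_\tau(I)$ is a Basic Double Link of $\ini_\tau(C)S$. We do not claim that $\ini_\tau(N)$ is generically Gorenstein.
\end{remark}

\begin{proof}
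Take general coordinates on $S'$. Let $\tau$ compare monomials first by degree, then by the exponent of $x$, and then by the reverse lexicographic order on $S'$. The last $d$ variables form a regular sequence on $A$, and the last $d-1$ form one on $S'/C$. By~\cite{BS} they remain regular modulo the respective initial ideals, which are therefore Cohen-Macaulay.

A form of $I$ either lies in $N$, or has initial term $x^k\ini_\tau(g)$ with $k\geq1$ and $g\in C$. Conversely, every nonzero form $g=\sum a_iq_i$ of $C$ gives a form $\sum a_if_i\in I$ with initial term $x\ini_\tau(g)$.
\end{proof}

We now come to the main theorem.

\begin{theorem}\label{thm:main}
Let $I\subset S$ be a generically Gorenstein, Cohen-Macaulay ideal of height $c$ which is not linear, and let $X\subset\PP^n$ be the scheme that it defines. Assume that $I$ contains $c$ quadrics whose differentials at some point $p\in X$ are linearly independent. Then $I$ is obtained from the ideal of the tangent space of $X$ at $p$ by one elementary G-biliaison of degree $1$. In particular, $I$ has the Gaeta property, and it is G-linked to a linear ideal in two steps.
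\end{theorem}

\begin{proof}
The quadrics vanish at $p=(1:0:\cdots:0)$, so they have the form $f_i=xq_i+r_i$ with $q_i,r_i\in S'$. The linear form $q_i$ is the differential of $f_i$ at $p$. Hence $(q_1,\ldots,q_c)\subseteq C$ is a prime ideal of height $c$, and it equals $C$ by~\eqref{eq:C}. So $I$ is linear at $p$, and $CS$ is the ideal of the tangent space. Moreover $C$ is Cohen-Macaulay and $\reg(S'/C)=0$, while $s(S/I)\geq1$ because $I$ is not linear. The result follows from Theorems~\ref{thm:biliaison} and~\ref{thm:twolinks}.
\end{proof}

\begin{corollary}\label{cor:quadrics}
Let $\KK$ be algebraically closed, and let $I$ be a radical Cohen-Macaulay ideal which is not linear. If $I$ is generated in degree at most two, or more generally if the quadrics of $I$ define $X$ as a scheme, then $I$ is obtained from a linear ideal by one elementary G-biliaison of degree $1$.
\end{corollary}

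\begin{proof}
The scheme $X$ is reduced and nonempty, so it has a smooth point. At such a point the differentials of the quadrics of $I$ span a space of dimension $c$.
\end{proof}

\begin{example}
Corollary~\ref{cor:quadrics} applies to the following ideals, whenever they are not linear.
\begin{enumerate}
\item The ideals of reduced Cohen-Macaulay Koszul algebras.
\item The ideals of Schubert varieties in a flag variety of any type, embedded by an ample line bundle. They are Cohen-Macaulay and generated in degree at most two~\cite{Ra85,Ra87}.
\item The toric ideal of any matroid. The base ring is normal and Cohen-Macaulay~\cite{Wh}, and the quadrics define the toric variety as a scheme~\cite{LM}. White's conjecture that they generate the ideal is not needed.
\item The ideal of the $k$-th Veronese embedding of any reduced arithmetically Cohen-Macaulay scheme defined by forms of degree at most $2k$. Indeed, Veronese subrings of Cohen-Macaulay rings are Cohen-Macaulay, the Veronese variety is defined by quadrics, and forms of degree $2k$ become quadrics.
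\end{enumerate}
\end{example}

For ideals associated to graphs the point $p$ can be written down, so $\KK$ need not be algebraically closed.

\begin{corollary}\label{cor:graphs}
Let $G$ be a simple graph.
\begin{enumerate}
\item If the edge ideal of $G$ is nonzero and Cohen-Macaulay, then it is obtained from each of its minimal primes by one elementary G-biliaison of degree $1$.
\item Assume that the toric ideal $P(G)$ of the edge subring of $G$ is nonzero and Cohen-Macaulay, and that the integer kernel of the incidence matrix of $G$ is generated by the alternating vectors of the $4$-cycles. Then $P(G)$ is obtained from a linear ideal by one elementary G-biliaison of degree $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A minimal prime has the form $(x_j: j\notin F)$, where $F$ is a maximal independent set. Let $p$ be the indicator vector of $F$. Each $j\notin F$ has a neighbor $i\in F$, and the differential of $x_ix_j$ at $p$ is $x_j$. So Theorem~\ref{thm:main} applies.

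(2) Let $p=(1:\cdots:1)$. The differential at $p$ of the binomial of a $4$-cycle is its alternating vector. The integer kernel is a direct summand of $\ZZ^{E(G)}$ of rank $\height P(G)$. So these differentials span a $\KK$-vector space of dimension $\height P(G)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}
Let $H$ be a connected graph with $q\geq2$ edges, and let $G$ be the cone over $H$. Then $G$ is not bipartite, its edge subring is the Rees algebra of the edge ideal of $H$, and $\height P(G)=q-1$. Two adjacent edges of $H$ lie on a $4$-cycle through the apex. Since $H$ is connected, the alternating vectors of these cycles span a $\KK$-vector space of dimension $q-1$. Hence Theorem~\ref{thm:main} applies whenever this Rees algebra is Cohen-Macaulay, whatever the degrees of the generators of $P(G)$.
\end{example}

\section{G-biliaison of an ideal generated by cubics}

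In this section $\operatorname{char}\KK\neq2$ and $S=\KK[x_1,\ldots,x_6]$. Let
\[\N=\{124,\ 125,\ 135,\ 136,\ 146,\ 234,\ 236,\ 256,\ 345,\ 456\},\]
and let $I=(x_ix_jx_k : ijk\in\N)$. This is the Stanley-Reisner ideal of the six-vertex triangulation of the real projective plane. It is Cohen-Macaulay of height three~\cite{Re}, with $h_{S/I}(z)=1+3z+6z^2$.

Nagel and R\"omer~\cite{NR} observed that this complex is not weakly vertex decomposable. Klein, Koban and Rajchgot~\cite{KKR} gave Cohen-Macaulay squarefree monomial ideals which are not Basic Double G-Links of any ideal. Here we exclude all ascending elementary G-biliaisons.

Each pair of vertices lies in exactly two triples of $\N$. For each vertex $i$, the pairs $jk$ with $ijk\in\N$ form a pentagon $\Pi_i$. Given $ijk\in\N$, let $ijl$, $ikr$ and $jks$ be the other triples of $\N$ containing two of its vertices. Then $l,r,s$ are the three remaining vertices, and in cyclic order
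\begin{equation}\label{eq:pentagons}
\Pi_i=(j,k,r,s,l),\qquad \Pi_j=(i,k,s,r,l),\qquad \Pi_k=(i,j,s,l,r).
\end{equation}
For $v\in\KK^6$, the derivation $\partial_v=\sum v_i\,\partial/\partial x_i$ induces an $S$-linear map $I\to S/I$ of degree $-1$. We need two lemmas on these maps. The first is a multigraded computation of the kind carried out in~\cite{AC}.

\begin{lemma}\label{lem:hom}
Every $S$-linear map $\varphi:I\to S/I$ of degree $-1$ is induced by some $\partial_v$.
\end{lemma}

\begin{proof}
The module $\Hom_S(I,S/I)$ is $\ZZ^6$-graded. So we may assume that $\varphi\neq0$ has multidegree $a$, where the entries of $a$ add up to $-1$. Choose $ijk\in\N$ with $\varphi(x_ix_jx_k)\neq0$. The negative entries of $a$ are then equal to $-1$, and their positions are among $i,j,k$. Moreover, $\varphi$ vanishes on each generator whose triple misses one of these positions. Up to permuting $i,j,k$ there are three cases.

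If $a=-e_i$, write $\varphi(x_ix_jx_k)=\lambda x_jx_k$ and $\varphi(x_ix_jx_l)=\lambda'x_jx_l$. Then $(\lambda-\lambda')x_jx_kx_l=0$ in $S/I$. By~\eqref{eq:pentagons} we have $jkl\notin\N$, so $\lambda=\lambda'$. Going around $\Pi_i$, we find that $\varphi=\lambda\,\partial/\partial x_i$.

If $a=e_m-e_i-e_j$, then $\varphi(x_ix_jx_k)=\lambda x_kx_m$ with $\lambda\neq0$, and $\varphi$ vanishes on $x_ix_kx_r$ and $x_jx_kx_s$. Hence $x_kx_mx_r$ and $x_kx_mx_s$ belong to $I$. So $m$ is adjacent to both $r$ and $s$ in $\Pi_k$, that is, $m=l$. Now
\[x_k\varphi(x_ix_jx_l)=x_l\varphi(x_ix_jx_k)=\lambda x_kx_l^2\neq0.\]
The same argument applied to the triple $ijl$ then gives $m=k$, a contradiction.

If $a=e_m+e_{m'}-e_i-e_j-e_k$ with $m,m'\in\{l,r,s\}$, then $\varphi(x_ix_jx_k)=\lambda x_mx_{m'}$ with $\lambda\neq0$, and $\varphi$ vanishes on the other generators. One of these divides $x_mx_ix_jx_k$. Hence $x_m^2x_{m'}\in I$, again a contradiction.
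\end{proof}

\begin{lemma}\label{lem:rank}
For no $v\in\KK^6$ does the map $\partial_v:I_3\to S_2$ have rank $6$.
\end{lemma}

\begin{proof}
The rank is $0$ if $v=0$, and it is $5$ if $v$ has exactly one nonzero entry. Assume that $v_iv_j\neq0$ for some $i\neq j$. Since $I$ is monomial, multiplying the other entries of $v$ by a nonzero scalar does not change the rank. By semicontinuity, the rank is at least that of $\partial_w$, where $w=v_ie_i+v_je_j$. By~\eqref{eq:pentagons}, the image of $\partial_w$ is spanned by
\[x_k(v_ix_j+v_jx_i),\quad x_l(v_ix_j+v_jx_i),\quad x_kx_r,\quad x_rx_s,\quad x_sx_l,\quad x_kx_s,\quad x_rx_l.\]
These seven forms are linearly independent, so the rank of $\partial_v$ is at least $7$.
\end{proof}

\begin{theorem}\label{thm:rp2}
The ideal $I$ is not obtained from any ideal by an ascending elementary G-biliaison. In particular, it does not have the Gaeta property.
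\end{theorem}

\begin{proof}
Suppose that $I/J\cong(I'/J)(-h)$, where $h>0$, the ideal $J$ is Cohen-Macaulay of height two, and $I'$ has height three. The module $I/J$ has depth four, so $S/I'$ is Cohen-Macaulay. Comparing Hilbert series gives
\[1+3z+6z^2=(1+z+\cdots+z^{h-1})\,h_{S/J}(z)+z^h\,h_{S/I'}(z).\]
Since $J\subset I$ contains no form of degree at most two, $h_{S/J}(z)$ begins with $1+2z+3z^2$. All the coefficients are nonnegative, so $h=1$ and $h_{S/J}(z)=1+2z+3z^2$. It follows that $\dim_\KK J_3=4$.

Consider the composition
\[\varphi: I\longrightarrow I/J\cong(I'/J)(-1)\subset(S/J)(-1)\longrightarrow(S/I)(-1).\]
As $(S/J)_2=S_2=(S/I)_2$, the kernel of $\varphi$ on $I_3$ is exactly $J_3$. So $\varphi:I_3\to S_2$ has rank $10-4=6$. This contradicts Lemmas~\ref{lem:hom} and~\ref{lem:rank}.
\end{proof}

\begin{remark}
The ideal $I$ is linear at each coordinate point. The tangent cone there is defined by the Stanley-Reisner ideal of a pentagon, whose quotient ring is Gorenstein of regularity $2=s(S/I)$. So Theorems~\ref{thm:cm} and~\ref{thm:biliaison} become false if equality is allowed in~\eqref{eq:ineq}.
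\end{remark}

Together, our results determine the heights and degrees in which the strong form of Gaeta's theorem holds.

\begin{corollary}
Let $\KK$ be algebraically closed of characteristic different from two, and let $c,\delta\geq1$. The following are equivalent:
\begin{enumerate}
\item In every polynomial ring over $\KK$, every radical Cohen-Macaulay ideal of height $c$ generated in degree at most $\delta$ has the Gaeta property.
\item $c\leq2$ or $\delta\leq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\delta\leq2$, then (1) follows from Corollary~\ref{cor:quadrics}. If $c\leq2$, the ideal is standard determinantal, by the Hilbert-Burch Theorem when $c=2$. Standard determinantal schemes are obtained from linear varieties by ascending G-biliaisons~\cite{Ha07}.

Now let $c,\delta\geq3$, and consider $\widetilde I=I+(y_1,\ldots,y_{c-3})$ in $S[y_1,\ldots,y_{c-3}]$. Suppose that $\widetilde I$ is obtained from $I'$ by an ascending elementary G-biliaison on $J$. Since $I'/J$ vanishes in degrees at most zero, $\widetilde I/J$ vanishes in degree one. So $J$ contains all the $y_i$. Reducing modulo them, we contradict Theorem~\ref{thm:rp2}.
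\end{proof}

\end{document}
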